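\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.4in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\pp}{\tfrac{\pi}{2}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Jones' conjecture with distributed delay,\\ damping and saturating feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jaquette proved that Wright's equation has exactly one slowly oscillating periodic orbit for each $\alpha>\pp$.
We extend this theorem to $x'(t)=-\mu x(t)-\alpha\int f(x(t-s))\,dK(s)$.
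Here $K$ is any sufficiently narrow delay distribution, $\mu\ge0$ is small, and $f$ has a log-concave derivative and is uniformly close to $e^x-1$ on a large interval.
These conditions do not depend on $\alpha$.
There is no slowly oscillating periodic orbit up to the first Hopf value.
For every larger $\alpha$ there is exactly one, and it is exponentially stable.
Some restriction on $K$ is necessary: uniqueness fails for a logistic equation with two delays in $[\tfrac3{10},1]$.
\end{abstract}

\begin{center}
{\bf\small Key words.}
{\small Wright's Equation $\cdot$ Jones' Conjecture $\cdot$ Distributed Delay\\
Slow Oscillation $\cdot$ Floquet Multipliers $\cdot$ Hopf Bifurcation}
\end{center}

\tableofcontents

\section{Introduction}

Many models of delayed self-regulation can be written as
\begin{equation}\label{eq:main}
x'(t)=-\mu x(t)-\alpha\int f(x(t-s))\,dK(s),
\end{equation}
with gain $\alpha>0$, damping $\mu\ge 0$, a probability measure $K$ of delays, and an increasing function $f$ that vanishes at $0$.
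The basic example is Wright's equation \cite{Wright}, in the variable $x=\log(1+y)$:
\begin{equation}\label{eq:Wright}
x'(t)=-\alpha\bigl(e^{x(t-1)}-1\bigr).
\end{equation}

All delays in this paper are at most $1$.
A \emph{slowly oscillating periodic solution (SOPS)} is a solution with a period $T>2$ which, after a time translation, is positive on an interval $(0,q)$ and negative on $(q,T)$.
The intervals between consecutive zeros are its \emph{semicycles}.
For \eqref{eq:Wright} a semicycle longer than $1$ is followed by another such semicycle, so this is the usual notion.
We call a SOPS \emph{stable} if its Floquet multiplier $1$ is algebraically simple and all other multipliers lie in the open unit disc.
This implies orbital exponential stability \cite{HVL}.

Jones \cite{Jones} found a SOPS of \eqref{eq:Wright} for each $\alpha>\pp$, and his conjecture that it is unique was proved by Jaquette \cite{Jaquette}.
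We prove the same statement, on the whole range of $\alpha$, for the following infinite dimensional family of equations.

\begin{definition}
Let $0<\eps<1$. The triple $(f,K,\mu)$ is \emph{$\eps$-admissible} if
\begin{enumerate}[(a)]
\item $K$ is a Borel probability measure on $[1-\eps,1]$, and $0\le\mu\le\eps$;
\item $f\in C^2(\R)$, $f(0)=0$, $f'(0)=f''(0)=1$, and $f'$ is positive and log-concave;
\item $|f(x)-(e^x-1)|\le\eps$ for $|x|\le1/\eps$.
\end{enumerate}
\end{definition}

The normalization in (b) can be arranged by scaling $x$ and $\alpha$ whenever $f''(0)\ne0$.
Let $\alpha_*$ be the least $\alpha>0$ for which $\lambda+\mu+\alpha\int e^{-\lambda s}dK(s)=0$ has a root on the imaginary axis.

\begin{theorem}\label{thm:main}
There is an absolute constant $\eps_0>0$ such that the following holds for every $\eps_0$-admissible triple.
For $0<\alpha\le\alpha_*$ equation \eqref{eq:main} has no SOPS.
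For every $\alpha>\alpha_*$ it has exactly one SOPS up to time translation, and this SOPS is stable.
\end{theorem}

The triple $(e^x-1,\delta_1,0)$ gives Jones' conjecture.
The theorem also covers three classical models, each for all values of its gain $r$.
\begin{itemize}
\item The logistic equation $N'=rN\bigl(1-\int N(t-s)\,dK(s)\bigr)$, for any $K$ on $[1-\eps_0,1]$. Take $x=\log N$.
\item The Lasota--Wa\.zewska equation $N'=-\mu N+re^{-N(t-1)}$, for $0<\mu\le\eps_0$. Take $x=N_*-N$ and $\alpha=\mu N_*$, where $N_*$ is the equilibrium.
\item The food-limited equation $N'=rN\frac{1-N(t-1)}{1+cN(t-1)}$, for small $c\ge0$. Take $x=\frac{1-c}{1+c}\log N$ and $\alpha=r/(1+c)$.
\end{itemize}

Uniqueness for \eqref{eq:Wright} was reached in stages.
Xie \cite{XieThesis,Xie} treated $\alpha\ge5.67$, and Jaquette, Lessard and Mischaikow \cite{JLM} treated $1.9\le\alpha\le6$, both by bounding Floquet multipliers.
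Lessard \cite{Lessard} and van den Berg and Jaquette \cite{BJ} excluded folds in the remaining part of the Hopf branch, and \cite{Jaquette} excluded all other SOPS.
Apart from Xie's, these proofs are computer-assisted and concern the single equation \eqref{eq:Wright}.
We use them as an input.

For other nonlinearities with one delay, Nussbaum \cite{Nussbaum79} and Cao \cite{Cao} proved uniqueness under hypotheses that force $f''(0)=0$ for smooth $f$, and so exclude the models above.
L\'opez-Nieto \cite{LN} described the branches of periodic orbits for general monotone feedback, without ruling out folds.
For logistic equations with distributed delay and large gain, Kashchenko \cite{Kashchenko} constructed a stable relaxation cycle.
We know of no earlier uniqueness theorem covering the whole range of the gain for the three families above.

One would like to drop the restriction on the width of $K$. This is impossible.

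\begin{theorem}\label{thm:counter}
There are $\alpha>0$ and a probability measure $K$ supported on two points of $[\tfrac3{10},1]$ such that \eqref{eq:main}, with $f(x)=e^x-1$ and $\mu=0$, has two SOPS that are not time translates of each other.
\end{theorem}

The example comes from a degenerate Hopf bifurcation, a familiar mechanism in equations with several delays \cite{Stech,BC}.
What has to be checked is that it occurs at a period greater than twice the largest delay.

Our proof does not give a numerical value of $\eps_0$, and we do not know whether condition (c) can be removed.
Both theorems are proved at the end of Section~\ref{sec:global}.
Section~\ref{sec:future} lists what remains open.

\section{Outline of Proof}

On a compact subinterval of $(\pp,\infty)$, Theorem~\ref{thm:main} follows from a priori bounds, the known results for \eqref{eq:Wright}, and the implicit function theorem.
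The value of $\eps$ obtained in this way depends on the interval.
The main work is therefore at the two ends of the parameter range.

As $\alpha\to\infty$, equation \eqref{eq:main} is no longer a small perturbation of \eqref{eq:Wright}.
The products $\alpha\eps$ and $\alpha\mu$ are unbounded, and solutions leave the interval on which $f$ is close to $e^x-1$.
Moreover, the lap number of \cite{MPS} is not available for a general measure $K$.
In Section~\ref{sec:large} we show directly that every SOPS passes through a convex set of initial data on which the return map is a contraction.

As $\alpha\downarrow\alpha_*$, a second Floquet multiplier tends to $1$.
The usual Hopf coefficient involves $f'''(0)$, which need not exist and is not controlled by admissibility.
In Section~\ref{sec:hopf} we show that the uncontrolled term has a favorable sign.
This gives a monotone branch whose length is uniform over all admissible triples.

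Throughout, $\sigma=1-\eps$. Limits as $\eps\to0$ are uniform over $\eps$-admissible triples.

\subsection{The Nonlinearity}

\begin{lemma}\label{lem:f}
For an admissible triple, $f'(x)\le e^x$ and $f(x)>-1$ on $\R$, and $f'\le1+f$ on $[0,\infty)$.
As $\eps\to0$, $f\to e^x-1$ in $C^2$ on compact sets.
\end{lemma}

\begin{proof}
The function $\phi(x)=x-\log f'(x)$ is convex, with $\phi(0)=\phi'(0)=0$.
Hence $\phi\ge0$, which gives the first two bounds.
On $[0,\infty)$ we have $f''=(1-\phi')f'\le f'$, and integration gives the third.

Fix $R>0$. By (c), the integrals of $e^x(1-e^{-\phi(x)})$ over $[R,R+1]$ and $[-R-1,-R]$ tend to $0$.
Since $\phi$ is monotone on each half-line, $\phi\to0$ uniformly on $[-R,R]$.
By convexity, $\phi'\to0$ locally uniformly as well.
\end{proof}

\subsection{Profiles and Multipliers}

Let $C^k$ denote the space of $2\pi$-periodic functions of class $C^k$.
The function $x(t)=X(\omega t)$ solves \eqref{eq:main} exactly when its \emph{profile} $X$ satisfies
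\[
G(\alpha,\omega,X):=\omega X'+\mu X+\alpha\int f\bigl(X(\cdot-\omega s)\bigr)\,dK(s)=0 .
\]
The map $G:\R^2\times C^1\to C^0$ is continuously differentiable, because translation is norm continuous as an operator from $C^1$ to $C^0$.
For the same reason, and by Lemma~\ref{lem:f}, $G$ and $DG$ converge to their values for \eqref{eq:Wright} when $\eps\to0$ and the argument converges.
The contraction mapping proof of the implicit function theorem therefore applies on a neighborhood that is independent of the triple, once $\eps$ is small.

The variational equation along $x$ is
\begin{equation}\label{eq:var}
y'(t)=-\mu y(t)-\alpha\int a(t-s)y(t-s)\,dK(s),\qquad a=f'\circ x .
\end{equation}
We write $y_t\in C[-1,0]$ for the segment $y(t+\cdot)$.
Call a SOPS \emph{nondegenerate} if the kernel of $D_{(\omega,X)}G$ is spanned by $(0,X')$.
In that case $D_{(\omega,X)}G$, together with the phase functional $\eta\mapsto\int\eta X'$, is an isomorphism, since it is injective and Fredholm of index zero.

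\begin{lemma}\label{lem:mult}
\begin{enumerate}[(i)]
\item A SOPS is nondegenerate if and only if its multiplier $1$ is algebraically simple.
\item For $T>1$, the time-$T$ map of \eqref{eq:var} depends continuously in operator norm on $\alpha$, on $T$, and on $a$ with locally uniform convergence.
If these data converge and $\eps\to0$, it converges in norm to the corresponding map with $K=\delta_1$ and $\mu=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A pair $(\nu,\eta)$ lies in the kernel exactly when $y(t)=\eta(\omega t)+\nu tX'(\omega t)$ solves \eqref{eq:var}.
These are precisely the solutions with $y(\cdot+T)-y\in\R x'$.
The multiplier $1$ is simple exactly when all of them are multiples of $x'$.

(ii) Write
\[
y(t)=y(0)-\mu\int_0^ty-\alpha\int\Bigl(\int_{-s}^{t-s}ay\Bigr)dK(s).
\]
Solutions with $\|y_0\|\le1$ are uniformly bounded and uniformly Lipschitz on bounded subintervals of $[0,\infty)$.
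Replacing $s$ by $1$ changes the inner integral by $O(\eps)$.
Both claims now follow from Gronwall's inequality.
\end{proof}

Since $1$ is always a multiplier, (ii) shows that a SOPS sufficiently close to a stable SOPS of \eqref{eq:Wright} is stable.

\subsection{Input from Wright's Equation}

\begin{theorem}[\cite{Wright,BCKN,BJ,XieThesis,JLM,Jaquette}]\label{thm:known}
Equation \eqref{eq:Wright} has no SOPS for $\alpha\le\pp$.
For each $\alpha>\pp$ it has exactly one up to time translation, and this SOPS is stable.
\end{theorem}

Nonexistence follows from Wright's conjecture, proved in \cite{Wright,BCKN,BJ}.
Uniqueness is \cite[Theorem 1.1]{Jaquette}.
Stability for $\alpha\ge1.9$ is the multiplier bound of \cite{JLM,XieThesis}.
For $\pp<\alpha\le1.9$ we explain how stability follows from what is verified in \cite{BJ,Jaquette}.
Both papers work with the Fourier coefficients of $e^X-1$.
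If $(\nu,\eta)$ is in the kernel of $D_{(\omega,X)}G$, then $e^X\eta$ is smooth and has mean zero.
After subtracting a multiple of $(0,X')$ to fix the phase, it gives a kernel element in their setting.

For $\alpha\in[\pp+0.0055,1.9]$, the computation in \cite[Section 6]{Jaquette} verifies the hypothesis of \cite[Theorem 3.4]{Jaquette} on a cube containing the SOPS.
The proof of that theorem gives $(I-A^\dagger DF)B\subseteq\lambda B$ with $\lambda<1$.
Here $DF$ is the derivative at the SOPS for fixed $\alpha$, the operator $A^\dagger$ is linear, and $B$ is a bounded neighborhood of $0$.
Hence $DF$ is injective.

For $\alpha\in(\pp,\pp+0.00683]$, the SOPS form a curve parametrized by the first Fourier coefficient.
The derivative with respect to $\alpha$, $\omega$ and the remaining coefficients is injective by the contraction bounds of \cite[Section 3]{BJ}, and $\alpha$ has positive derivative along the curve \cite[Theorem 4.7]{BJ}.
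A kernel element at fixed $\alpha$ would be tangent to the curve, so it vanishes.

Thus the SOPS is nondegenerate for all $\alpha>\pp$, and it depends continuously on $\alpha$.
By the Floquet theory for monotone feedback \cite{MPS}, \cite[Theorem 5.1]{MPN}, the multipliers of a SOPS of \eqref{eq:Wright}, counted with multiplicity, are $1$, a number $\lambda(\alpha)>0$, and others of modulus less than $\min\{1,\lambda(\alpha)\}$.
The function $\lambda$ is continuous, never equals $1$, and satisfies $\lambda(1.9)<1$. So $\lambda<1$ throughout.

\section{Large Gain}\label{sec:large}

Put $\alpha_1=2\cdot10^7$; the constants in this section are not optimized.
By Lemma~\ref{lem:f} there is $\eps_1\le10^{-3}$ such that, for $\eps\le\eps_1$, every $\eps$-admissible triple satisfies $f(3.9)>30$ and
\begin{gather}
f(x)\ge\tfrac12\min\{x,10^4\}\quad(x\ge0),\qquad
|f(x)|\ge\tfrac12\min\{|x|,1\}\quad(x\le0),\label{eq:F1}\\
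|f(x)|\le2|f(\tilde x)|\qquad\text{if }0\le x/\tilde x\le e^{\eps}\text{ and }\tilde x\le4 .\label{eq:F2}
\end{gather}
(For $\tilde x\le-1$, \eqref{eq:F2} follows from \eqref{eq:F1} and $f>-1$.)

\begin{proposition}\label{prop:large}
If $\eps\le\eps_1$ and $\alpha\ge\alpha_1$, then \eqref{eq:main} has exactly one SOPS up to time translation, and it is stable.
\end{proposition}

We assume $\eps\le\eps_1$ and $\alpha\ge\alpha_1$ for the rest of the section.
For a solution $x$ we write $u=f\circ x$ and $g(t)=\int u(t-s)\,dK(s)$, so that
\begin{equation}\label{eq:weighted}
\bigl(e^{\mu t}x(t)\bigr)'=-\alpha e^{\mu t}g(t),\qquad g>-1 .
\end{equation}
Define the closed convex set
\[
\cC=\{\varphi\in C[-1,0]:\ \varphi\text{ is nondecreasing},\ \varphi(0)=0,\ \varphi(-2/\alpha)\le-1\}.
\]

\begin{lemma}\label{lem:long}
Let a solution $x$ have no zero in $(a,b)$. Then $|x|$ decreases on $[a+1,b]$.
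Suppose in addition that $x(a)=0$ and $b-a\ge\frac52$. Then:
\begin{enumerate}[(i)]
\item $x$ is negative on $(a,b)$;
\item $x\le-1$ on $[a+1,b-\frac12]$, and $x'\ge\alpha/2$ on $[a+2,b]$;
\item if $x(b)=0$, then $x_b\in\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim holds because $g$ has the sign of $x$ on $(a+1,b)$.
Let $\xi=x(b-\frac12)$.
For $t\in[b-\frac12,b]$ and $s\in[\sigma,1]$ we have $t-s\in[a+1,b-\frac12]$.
So $|x|'\le-\alpha|f(\xi)|$ on $[b-\frac12,b]$, and
\begin{equation}\label{eq:xi}
|\xi|\ge\tfrac\alpha2|f(\xi)| .
\end{equation}
If $x$ were positive, then $x'\le\alpha$ on $[a,a+1]$ would give $0<\xi\le\alpha$.
This is incompatible with \eqref{eq:F1} and \eqref{eq:xi}.
Hence $\xi<0$, and the same two inequalities give $\xi<-1$.
Therefore $g\le-\frac12$ on $[a+2,b]$, and (ii) and (iii) follow.
\end{proof}

\subsection{A Contracting Return Map}

A solution that starts in $\cC$ makes a short positive excursion, followed by a long and deep negative one.
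This is the relaxation mechanism used in \cite{XieThesis,Kashchenko}.
We measure both the growth and the decay of perturbations by the depth $m$ of the negative excursion, so we never need its size as a function of $\alpha$.

\begin{lemma}\label{lem:burst}
Let $x$ be the solution with $x_0\in\cC$, and put $m=-x(3)$.
There are $q<2$ and $T>63$ such that $x>0$ on $(0,q)$, $x<0$ on $(q,T)$, and $x_T\in\cC$. Moreover $m\ge1500\alpha$, and
\[
x\le-\frac m2\ \text{ on }[3,63],\qquad
\frac\alpha2\le x'\le\alpha+\mu m\ \text{ on }[4,T],\qquad
\alpha\int_{-1}^Tf'(x(t))\,dt\le3m .
\]
\end{lemma}

\begin{proof}
On $[0,\frac34]$ we have $g\le-\frac12$, so $0\le x\le\alpha$ and $x'\ge\alpha/3$ there.
On $[0,\sigma]$ we have $g\le0$.
By \eqref{eq:weighted}, $x\ge\alpha/13$ on $[\frac14,\sigma]$, and then \eqref{eq:F1} gives $g\ge5000$ on $[\frac54,2\sigma]$.
Since $x$ is nondecreasing on $[-1,\frac34]$, the function $g$ is nondecreasing on $[0,\frac54]$.
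Thus on $[0,2\sigma]$ the function $e^{\mu t}x(t)$ is first nondecreasing and then strictly decreasing.
Its maximum is at most $2\alpha$, and it drops by at least $3700\alpha$ on $[\frac54,2\sigma]$.
So $x$ has exactly one zero $q$ in $(0,2\sigma]$, and $x(2\sigma)\le-3000\alpha$.

By \eqref{eq:weighted}, if $x(t_0)\le-240\alpha$, then
\[
x(t)\le e^{-60\mu}x(t_0)+60\alpha\le\tfrac12x(t_0)\qquad\text{for }t_0\le t\le t_0+60 .
\]
Taking $t_0=2\sigma$ and then $t_0=3$, we find that $x<0$ on $(q,63]$, that $m\ge1500\alpha$, and that $x\le-m/2$ on $[3,63]$.
By Lemma~\ref{lem:long}, $x$ increases from time $3$ on, and $x'\ge\alpha/2$ from time $4$ on, as long as $x$ stays negative.
So there is a next zero $T>63$, and $x_T\in\cC$.
The upper bound on $x'$ follows from $x\ge-m$ on $[3,T]$.

Let $A=\int_0^qu$. Integrating \eqref{eq:weighted} over $[0,3]$ gives $e^{3\mu}m\ge\alpha(A-3e^{3\mu})$, so $\alpha A\le2m$.
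By Lemma~\ref{lem:f},
\[
\alpha\int_{-1}^Tf'(x)\,dt\le\alpha(5+A)+\alpha\int_4^Te^{x}\,dt\le5\alpha+2m+2\le3m .\qedhere
\]
\end{proof}

Define $\cP:\cC\to\cC$ by $\cP(x_0)=x_T$.
The time $T$ is the first zero after time $3$, and $x'(T)>0$.
Hence near each point of $\cC$, the map $\cP$ is the restriction of a $C^1$ return map to the hyperplane $\{\varphi(0)=0\}$.
Its derivative is
\begin{equation}\label{eq:DP}
D\cP(x_0)y_0=y_T-\frac{y(T)}{x'(T)}\,x'_T ,
\end{equation}
where $y$ solves \eqref{eq:var}.

\begin{lemma}\label{lem:contract}
For every $x_0\in\cC$ we have $\|D\cP(x_0)\|\le e^{-6m}\le\frac12$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:burst} and Gronwall's inequality, the norm of a segment of a solution of \eqref{eq:var} grows by at most a factor $e^{3m}$ between any two times in $[0,T]$.

Let $\|y_0\|\le1$.
The function $x'$ solves \eqref{eq:var} for $t\ge1$, and \eqref{eq:DP} is unchanged if we replace $y$ by
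\[
\tilde y=y-\frac{y(63)}{x'(63)}\,x' .
\]
Then $\tilde y(63)=0$, and $|\tilde y|\le(3+2\mu m/\alpha)e^{3m}\le e^{4m}$ on $[4,63]$.
Let $S_j$ be the maximum of $|\tilde y|$ on $[63-j,63]$.
We integrate \eqref{eq:var} backwards from time $63$, using $f'(x)\le e^{-m/2}$ on $[3,63]$. This gives
\[
S_j\le60\,e^{60\mu}\alpha e^{-m/2}S_{j+1}\le e^{-m/4}S_{j+1},\qquad 1\le j\le58 .
\]
Hence $S_1\le e^{-10m}$ and $\|\tilde y_T\|\le e^{-7m}$.
The projection in \eqref{eq:DP} costs at most another factor $3+2\mu m/\alpha\le e^m$.
\end{proof}

\subsection{Excluding Short Periods}

It remains to show that no SOPS avoids $\cC$.
The difficulty is that positive and negative values of $u$ near a zero may cancel in the average $g$.
We limit this cancellation by showing that little of the mass of a semicycle lies near its beginning.

\begin{lemma}\label{lem:short}
Every SOPS has period $T>5$.
\end{lemma}

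\begin{proof}
Suppose that $T\le5$. Let
\[
A_+=\int_0^qu,\qquad A_-=\int_q^T|u|,\qquad A=\max\{A_+,A_-\},\qquad d=\tfrac1{200}.
\]

\emph{Step 1: the two masses are comparable.}
Integrating \eqref{eq:weighted} from a zero gives $|x|\le2\alpha A$.
Integrating \eqref{eq:main} over a period then gives $|A_+-A_-|\le10\mu A$.
So $A_\pm\ge0.99A$. Since $A_-<5$, we have $A<6$.

\emph{Step 2: at each zero $z$,}
\begin{equation}\label{eq:initial}
\int_z^{z+2d}|u|\le0.08A .
\end{equation}
Let $z^-$ be the preceding zero, let $\varsigma$ be the sign of $x$ just after $z$, and put $W_z(t)=\varsigma e^{\mu(t-z)}x(t)$.
If $z-z^-\ge1$, then $W_z$ is nondecreasing on $[z,z+\sigma]$.
Since $T>2$, one semicycle is longer than $1$, and so both are longer than $\sigma$.
It follows that $W_z$ is always nondecreasing on $[z+\eps,z+\sigma]$.

Consequently $x\le4$ on $[z+\eps,z+\frac34]$.
Otherwise $x>3.9$ on $[z+\frac34,z+\sigma]$, which would give $A_+>6$.
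By \eqref{eq:F2},
\begin{equation}\label{eq:almost}
|u(t)|\le2|u(t')|\quad\text{if }z\le t\le t',\ \ t'\in[z+\eps,z+\tfrac34],\ \ W_z(t)\le W_z(t').
\end{equation}

We claim that $W_z(t)\le W_z(z+\frac12)$ for $t\in[z,z+\frac12]$.
Only the case $\sigma<z-z^-<1$ and $t\le z+\eps$ needs an argument.
In this case the semicycle ending at $z^-$ is longer than $1$, so $W_{z^-}$ is nondecreasing on $[z^-,z^-+\sigma]$.
Put $V=|u(z^-+\frac14)|$.
From \eqref{eq:weighted}, and from \eqref{eq:almost} applied at $z^-$, we get
\[
W_z(t)\le2\alpha\int_{z^-}^{z^-+2\eps}|u|\le8\eps\alpha V,\qquad
W_z(z+\tfrac12)\ge\alpha\int_{z^-+1/4}^{z^-+1/3}|u|\ge\frac{\alpha V}{24}.
\]
This proves the claim.
So \eqref{eq:almost} applies to all $t\in[z,z+2d]$ and $t'\in[z+\frac12,z+\frac34]$.
Averaging over $t'$ gives $|u(t)|\le8A$, and \eqref{eq:initial} follows.

\emph{Step 3: $x\le-1$ on $J=[q+1,q+1+d]$.}
Choose $t_1\in[1,1+d]$ with $u(t_1)\le A/d$.
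By \eqref{eq:F1}, $x(t_1)\le2A/d$.
For $t_2\in J$ and $s\in[\sigma,1]$ we have $t_1-s\in[0,2d]$ and $t_2-s\in[q,q+2d]$.
Steps 1 and 2 give $\int_{t_1-s}^{t_2-s}u\ge0.8A$. Hence
\[
x(t_2)\le2A/d+12\mu\alpha A-0.8\alpha A\le-\alpha A/4 .
\]
Since $J\subset(q,q+T)$, it follows that $J\subset(q,T)$.
By \eqref{eq:F1}, $A\ge\frac d2\min\{\alpha A/4,1\}$.
As $\alpha d>8$, this forces $\alpha A/4\ge1$.

\emph{Step 4: the next positive semicycle is too large.}
The solution increases on $[q+1,T]$.
So there is $t_0\in[q+1+d,T)$ with $x(t_0)=-1$, and $u\le-\frac12$ on $[t_0-d,t_0]$.
The function $e^{\mu(t-t_0)}x(t)$ is nondecreasing on $[t_0,t_0+\sigma]$, and its derivative is at least $\alpha/2$ on $[t_0+1-d,t_0+1-\frac d2]$.
Hence $x\ge\alpha d/8\ge10^4$ on $[t_0+1-\frac d2,t_0+\sigma]$, an interval of length at least $d/4$.
Then \eqref{eq:F1} gives $A_+\ge5000\,d/4>6$, contradicting Step 1.
\end{proof}

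\begin{proof}[Proof of Proposition~\ref{prop:large}]
Since $\cC$ is closed and convex, Lemma~\ref{lem:contract} shows that $\cP$ has exactly one fixed point.
By Lemma~\ref{lem:burst} it generates a SOPS.
This SOPS is stable, because its nontrivial multipliers are the nonzero eigenvalues of $D\cP$.

Conversely, let $x$ be any SOPS.
Then $q<\frac52$ by Lemma~\ref{lem:long}(i), so $T-q>\frac52$ by Lemma~\ref{lem:short}.
By Lemma~\ref{lem:long}(iii), $x_0=x_T$ lies in $\cC$, and it is fixed by $\cP$.
\end{proof}

\section{The Hopf Branch}\label{sec:hopf}

Write $\langle h\rangle=\frac1\pi\int_0^{2\pi}h(\theta)e^{-i\theta}d\theta$, so that $\langle\cos\rangle=1$.
Let $C^1_\perp=\{Z\in C^1:\langle Z\rangle=0\}$ and $\hat K(\omega)=\int e^{-i\omega s}dK(s)$.
A dot denotes the derivative with respect to the amplitude $\rho$.

\begin{proposition}\label{prop:hopf}
There are $\rho_0,\eps_2>0$ and a neighborhood $U$ of $(\pp,\pp,0)$ in $(0,2)^2\times C^1_\perp$ with the following property.
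For each $\eps_2$-admissible triple and each $\rho\in(0,\rho_0]$, the equation
$G(\alpha,\omega,\rho(\cos+Z))=0$
has exactly one solution $(\alpha(\rho),\omega(\rho),Z(\rho))$ in $U$.
These solutions are SOPS and extend to a $C^1$ curve on $[0,\rho_0]$. Moreover:
\begin{enumerate}[(i)]
\item $\alpha(0)=\alpha_*$, and $\alpha_*\to\pp$ as $\eps\to0$;
\item $\dot\alpha(\rho)\ge\rho/3$;
\item if the SOPS at $\rho_0$ is stable, then so is the SOPS at every $\rho\in(0,\rho_0]$.
\end{enumerate}
\end{proposition}

For \eqref{eq:Wright} the leading coefficient computed below is that of Chow and Mallet-Paret \cite{CMP}; see \cite{BR} for general smooth $f$.
The additional point here is the treatment of the remainder in Step 3.

\begin{proof}
We write $o(1)$ for quantities that tend to $0$ as $(\eps,\rho)\to(0,0)$.
The numbers $\rho_0$ and $\eps_2$ are decreased finitely many times.

\emph{Step 1: the curve.}
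Put $\xi=\cos+Z$ and $F_\rho(\xi)=\xi\int_0^1f'(\tau\rho\xi)\,d\tau$, which equals $f(\rho\xi)/\rho$ for $\rho\ne0$.
The equation becomes
\begin{equation}\label{eq:H}
H(\rho;\alpha,\omega,Z):=\omega\xi'+\mu\xi+\alpha\int F_\rho\bigl(\xi(\cdot-\omega s)\bigr)dK(s)=0,
\end{equation}
and $H$ is $C^1$ also at $\rho=0$.
For \eqref{eq:Wright} it vanishes at $(0;\pp,\pp,0)$.
There its derivative in $(\alpha,\omega)$ maps onto the first harmonics.
Its derivative in $Z$ multiplies the $k$-th Fourier mode by $\pp(ik+e^{-ik\pi/2})$, which is nonzero for $k\ne\pm1$.
So $D_{(\alpha,\omega,Z)}H$ is an isomorphism.

The implicit function theorem gives the curve and a product neighborhood $U$.
Up to $o(1)$, the curve and its derivative equal their values for \eqref{eq:Wright} at $\rho=0$.
In particular $\xi=\cos+o(1)$ in $C^1$, and by \eqref{eq:H} also in $C^2$.
Thus the solutions are SOPS.

At $\rho=0$ equation \eqref{eq:H} is linear in $\xi$.
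By uniqueness $Z(0)=0$, and $i\omega(0)$ is a characteristic root at $\alpha(0)$.
Conversely, let $i\omega$ with $\omega\ge0$ be a root for some $\alpha\le2$.
The real part of the characteristic equation gives $\omega\ge\pp$, and the imaginary part gives $\omega\le2$.
For small $\eps$ the pair $(\alpha,\omega)$ is therefore close to $(\pp,\pp)$, which is the only such pair for \eqref{eq:Wright}.
So it equals $(\alpha(0),\omega(0))$. This proves (i).

Differentiating \eqref{eq:H} at $\rho=0$ for \eqref{eq:Wright} shows that $\dot Z=Z_1+o(1)$, where
$Z_1'+(Z_1+\frac12\cos^2)(\cdot-\pp)=0$. Explicitly,
\[
Z_1(\theta)=-\frac14+\re(ce^{2i\theta}),\qquad c=\frac1{4(2i-1)} .
\]
Since $Z(0)=0$, we also have $Z=\rho Z_1+o(\rho)$.

\emph{Step 2: a formula for $\dot\alpha$.}
Let $\Phi(\rho)=\langle F_\rho(\xi)\rangle=1+o(1)$.
The first harmonic of \eqref{eq:H} reads $i\omega+\mu+\alpha\hat K(\omega)\Phi=0$. Therefore
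\[
\frac{\dot\Phi}{\Phi}=\Gamma\dot\omega-\frac{\dot\alpha}{\alpha},\qquad
\Gamma=\frac{i}{i\omega+\mu}-\frac{\hat K'(\omega)}{\hat K(\omega)}=\frac2\pi+i+o(1).
\]
Eliminating $\dot\omega$ gives
\begin{equation}\label{eq:alphadot}
\frac{\dot\alpha}{\alpha}=-\re(\gamma\dot\Phi),\qquad
\gamma=\frac1\Phi\Bigl(1+i\,\frac{\re\Gamma}{\im\Gamma}\Bigr)=1+\frac{2i}\pi+o(1).
\end{equation}
Since $\langle\dot Z\rangle=0$,
\[
\dot\Phi=\bigl\langle(f'(\rho\xi)-1)\dot Z\bigr\rangle+\rho^{-2}\Bigl\langle\int_0^{\rho\xi}sf''(s)\,ds\Bigr\rangle .
\]
Define $R(x)=\int_0^xs\,(f'(s)-f''(s))\,ds$.
By Lemma~\ref{lem:f}, $f'(s)=1+s+o(\rho)$ for $|s|\le2\rho$. Hence
\[
\rho^{-2}\int_0^{\rho\xi}sf''(s)\,ds=\frac{\xi^2}2+\frac{\rho\xi^3}3+o(\rho)-\rho^{-2}R(\rho\xi).
\]
We have $\langle\cos^2\rangle=0$, $\langle\cos^3\rangle=\frac34$ and $\langle Z_1\cos\rangle=-\frac14+\frac c2$. It follows that
\begin{equation}\label{eq:Phidot}
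\dot\Phi=\rho\bigl(c-\tfrac14\bigr)+o(\rho)-\rho^{-2}\langle R(\rho\xi)\rangle .
\end{equation}

\emph{Step 3: the remainder has a sign.}
We show that $\re\bigl(\gamma\langle R(\rho\xi)\rangle\bigr)\ge0$.
The quotient $f''/f'$ is nonincreasing and equals $1$ at $0$, so $R'\ge0$.
Up to an additive constant,
\[
R(\rho\xi(\theta))=\int_{\min\xi}^{\max\xi}\rho R'(\rho h)\,\mathbf 1_{\{\xi>h\}}(\theta)\,dh .
\]
As $\xi$ is $C^2$-close to $\cos$, it has just two critical points per period, near $0$ and $\pi$.
So each set $\{\xi>h\}$ is an arc $(\theta_-,\theta_+)$, with $\theta_+$ and $-\theta_-$ within $o(1)$ of $[0,\pi]$.
Since $\cos\theta_+-\cos\theta_-=o(1)$, we get $\theta_++\theta_-=o(1)$, uniformly in $h$. Now
\[
\langle\mathbf 1_{(\theta_-,\theta_+)}\rangle=\frac2\pi\,\sin\Bigl(\frac{\theta_+-\theta_-}2\Bigr)\,e^{-i(\theta_++\theta_-)/2}
\]
has argument $o(1)$, while $\arg\gamma=\arctan\frac2\pi+o(1)$. This proves the claim.

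Since $\frac14-c=\frac{3+i}{10}$, equations \eqref{eq:alphadot} and \eqref{eq:Phidot} give
\[
\dot\alpha\ge\Bigl(\frac{3\pi-2}{20}+o(1)\Bigr)\rho\ge\frac\rho3 ,
\]
which is (ii).

\emph{Step 4: stability.}
Let $\rho>0$ and $X=\rho\xi$, and let $(\nu,\eta)$ be in the kernel of $D_{(\omega,X)}G$.
After subtracting a multiple of $X'$, we can write $\eta=b\xi+\rho\zeta$ with $b\in\R$ and $\zeta\in C^1_\perp$.
Then $(b;0,\nu,\zeta)$ is in the kernel of $DH$, which is spanned by $(1;\dot\alpha,\dot\omega,\dot Z)$.
By (ii) it vanishes. So the SOPS is nondegenerate.

By Lemma~\ref{lem:mult}(ii), its monodromy operator is close to the time-$4$ map of $y'(t)=-\pp y(t-1)$.
That map has the eigenvalue $1$ with multiplicity two, and the rest of its spectrum lies in a disc of radius less than $1$.
Hence the SOPS has the multiplier $1$, one real multiplier $\lambda(\rho)$ near $1$, and no others outside the open unit disc.
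The function $\lambda$ is continuous on $(0,\rho_0]$, and by Lemma~\ref{lem:mult}(i) it never equals $1$. This gives (iii).
\end{proof}

\section{Global Argument}\label{sec:global}

For bounded $\alpha$ we locate all SOPS by compactness.

\begin{lemma}\label{lem:compact}
Let $x_n$ be a SOPS for an $\eps_n$-admissible triple at a parameter $\alpha^{(n)}\le\alpha_1$, where $\eps_n\to0$.
Let $\omega_n$ and $X_n$ be its frequency and profile.
After time translations and passing to a subsequence, $\alpha^{(n)}\to\alpha$ and one of the following holds.
\begin{enumerate}[(i)]
\item $\alpha>\pp$, and $(\omega_n,X_n)$ converges in $\R\times C^1$ to the frequency and profile of the SOPS of \eqref{eq:Wright} at $\alpha$.
\item $\alpha=\pp$, $\omega_n\to\pp$, and $X_n=\rho_n(\cos+Z_n)$, where $0<\rho_n\to0$ and $Z_n\to0$ in $C^1_\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit the index $n$ while proving the bounds.
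Let $M=\max x$ and $m=-\min x$.
On each semicycle, $|x|$ attains its maximum within time $1$ of the beginning.
By Lemma~\ref{lem:f},
\[
M\le\alpha(1-e^{-m}),\qquad m\le\alpha(e^M-1).
\]
So $x$ and $x'$ are uniformly bounded.
Also $\alpha>1$, since otherwise $\log(1+m)\le1-e^{-m}$, which is false for $m>0$.

Next we bound the length of a semicycle $(z,z')$.
For small $\eps$ we have $|f(x)|\ge0.9|x|$ when $|x|\le0.1$.
The function $|x|$ decreases on $[z+1,z']$, and $|x|'(t)\le-|f(x(t-\sigma))|$ on $[z+2,z']$.
So, unless the semicycle ends earlier, $|x|\le0.1$ from some time $t_0\ge z+1$ on, with $t_0-z$ uniformly bounded.
On $[t_0+1,z']$ we then have
\[
|x|'(t)\le-0.9|x(t-\sigma)|\le-0.9|x(t)| .
\]
If $z'\ge t_0+3$, then at $t=t_0+2$ this gives
\[
|x(t)|\ge0.9\int_{t-\sigma}^t|x|\ge(e^{0.9\sigma}-1)|x(t)|>|x(t)| ,
\]
which is absurd. So the periods are bounded.

By the Arzel\`a--Ascoli theorem and the equation, a subsequence of the profiles converges in $C^1$.
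The limit gives a solution $x$ of \eqref{eq:Wright} with a period $T\ge2$.
It vanishes at $0$ and at some $q\in[0,T]$, is nonnegative on $[0,q]$, and is nonpositive on $[q,T]$.

Suppose that $x\not\equiv0$. Then $x$ is real analytic \cite{Nussbaum73}, so its zeros are isolated.
One of the two intervals has length at least $1$; say $q\ge1$, the other case being the same.
Then $x$ decreases strictly on $[1,q+1]$, so $T>q+1$.
In turn $x$ increases strictly on $[q+1,T+1]$, so $q>1$.
Thus $x$ is a SOPS, and its zeros are simple.
Theorem~\ref{thm:known} gives (i).

Suppose that $x\equiv0$. Then a subsequence of $X_n/\|X_n\|_\infty$ converges in $C^1$ to the profile of a nonzero periodic solution of $y'(t)=-\alpha y(t-1)$, with the same sign pattern.
Its $k$-th Fourier mode vanishes unless $ik\omega+\alpha e^{-ik\omega}=0$, which requires $|k|\omega=\alpha$.
So the limit is a pure harmonic, and the sign pattern forces $|k|=1$.
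Since $\omega\le\pi$, we get $\omega=\alpha=\pp$. This is (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:large} covers $\alpha\ge\alpha_1$. Let $\rho_0$ be as in Proposition~\ref{prop:hopf}.

If $\delta>0$ and $\eps$ are small enough, then every SOPS with $\alpha\le\pp+\delta$ is a translate of one on the curve of Proposition~\ref{prop:hopf}.
Otherwise there would be a sequence of exceptions with $\delta_n,\eps_n\to0$.
Alternative (i) of Lemma~\ref{lem:compact} is impossible for this sequence, and alternative (ii) puts its terms on the curve.
Fix such a $\delta$ with $\delta<\rho_0^2/12$. For small $\eps$,
\[
\alpha_*<\pp+\delta<\alpha_*+\rho_0^2/6\le\alpha(\rho_0)<2 .
\]
Since $\alpha(\rho)$ increases strictly from $\alpha_*$, there is no SOPS for $\alpha\le\alpha_*$, and exactly one for $\alpha_*<\alpha\le\pp+\delta$.

Next we claim that for small $\eps$ and all $\alpha\in[\pp+\delta,\alpha_1]$ there is exactly one SOPS, and that it is stable.
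Suppose this fails along a sequence with $\eps_n\to0$ and $\alpha^{(n)}\to\alpha$.
Let $(\omega,X)$ describe the SOPS of \eqref{eq:Wright} at $\alpha$.
It is nondegenerate by Theorem~\ref{thm:known} and Lemma~\ref{lem:mult}.
For large $n$ the implicit function theorem gives exactly one zero $(\omega_n,X_n)$ of $G(\alpha^{(n)},\cdot,\cdot)$ in a fixed neighborhood of $(\omega,X)$ with $\int(X_n-X)X'=0$.
These zeros converge to $(\omega,X)$.
They are SOPS because $X$ has simple zeros and $\omega<\pi$, and they are stable by Lemma~\ref{lem:mult}(ii).
So for large $n$ there must be a second SOPS.
By Lemma~\ref{lem:compact}, translates of these converge to $(\omega,X)$ along a subsequence.
After a further small translation they satisfy the phase condition, and then they coincide with $(\omega_n,X_n)$.
This contradiction proves the claim.

In particular the SOPS at $\alpha(\rho_0)$ is stable.
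Proposition~\ref{prop:hopf}(iii) now gives stability for $\alpha_*<\alpha\le\pp+\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $(\phi_1,\phi_2)$ be near $(\frac\pi3,\pi)$.
Let $K$ have atoms at $\phi_1/\phi_2$ and $1$, with masses proportional to $-\cos\phi_2$ and $\cos\phi_1$ respectively.
Put $\omega_0=\phi_2$. Then $\hat K(\omega_0)=-iS$ with $S$ near $1/\sqrt3$, and $i\omega_0$ is a characteristic root at $\alpha_0=\omega_0/S$.
Since $S>\frac12$, we have $\hat K(k\omega_0)\ne k\hat K(\omega_0)$ for all integers $k\ne\pm1$.
So no other multiple of $i\omega_0$ is a root.

Define $\Gamma$ as in Section~\ref{sec:hopf}, and write $\omega_0\Gamma=Q+iP$ at $\omega=\omega_0$. Then
\[
P=\frac1S\int\omega_0s\sin(\omega_0s)\,dK(s),\qquad
Q=1-\frac1S\int\omega_0s\cos(\omega_0s)\,dK(s).
\]
At $(\frac\pi3,\pi)$ these equal $P=\frac\pi3$ and $Q=1+\frac{2\pi}{3\sqrt3}$.
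As $P\ne0$, the implicit function theorem applies to \eqref{eq:H} at $(0;\alpha_0,\omega_0,0)$.
It gives a curve of solutions for $0\le\rho\le\rho_1$, which depends continuously on $(\phi_1,\phi_2)$.

We repeat the computation leading to \eqref{eq:alphadot} and \eqref{eq:Phidot}, with $K$ fixed and $\rho\to0$.
Now $R=0$. The mean of $Z_1$ is still $-\frac14$, and its second harmonic satisfies $2i\omega_0c+\alpha_0\hat K(2\omega_0)(c+\frac14)=0$.
Hence $c=\frac1{4(\kappa-1)}$, where $\kappa=2\hat K(\omega_0)/\hat K(2\omega_0)$. We obtain
\[
\frac{\dot\alpha}{\alpha}=\frac{\Theta}{4P}\,\rho+o(\rho),\qquad
\Theta=\re\Bigl((P+iQ)\,\frac{\kappa-2}{\kappa-1}\Bigr).
\]
For $\phi_2=\pi$ and $\phi_1=\frac\pi3+h$,
\[
\kappa=\frac{-2i\sin\phi_1}{e^{-2i\phi_1}+\cos\phi_1}=2+2(\sqrt3+3i)h+O(h^2),
\]
and therefore
\[
\Theta=-2\Bigl(3+\frac\pi{\sqrt3}\Bigr)h+O(h^2).
\]

Fix a small $h>0$ and let $I=[\frac\pi3-h,\frac\pi3+h]$.
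Then fix $\phi_2<\pi$ so close to $\pi$ that $\Theta$ still has opposite signs at the two ends of $I$.
For $\phi_1\in I$ both delays lie in $[\frac3{10},1]$.
Since $\omega_0<\pi$, we may decrease $\rho_1$ so that all solutions with $\phi_1\in I$ and $0<\rho\le\rho_1$ are SOPS.

Suppose that $\rho\mapsto\alpha(\rho)$ were injective on $(0,\rho_1]$ for every $\phi_1\in I$.
Then it would be strictly monotone, and the continuous function $\phi_1\mapsto\alpha(\rho_1)-\alpha(0)$ would have no zero in $I$.
But at each end of $I$ this function would have the sign of $\Theta$, a contradiction.
So for some $\phi_1\in I$, two values of $\rho$ give the same $\alpha$.
The corresponding SOPS are not translates of each other, since their first Fourier coefficients have different moduli.
\end{proof}

\section{Future Work}\label{sec:future}

The constant $\eps_0$ is not explicit, mainly because Section~\ref{sec:global} argues by compactness.
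An effective value would require quantitative bounds for the linearization of \eqref{eq:Wright} on a compact range of $\alpha$, and a much smaller value of $\alpha_1$.
For the logistic equation, Theorems~\ref{thm:main} and~\ref{thm:counter} lead to a specific question.
What is the supremum of the widths $w$ such that there is at most one SOPS for every $\alpha$ and every $K$ on $[1-w,1]$?
We have shown that it is positive and at most $\frac7{10}$.

For a single delay we expect that closeness to the exponential is not needed.

\begin{conjecture}
Let $f\in C^2(\R)$ be nonlinear on every neighborhood of $0$, with $f(0)=0$, $f'(0)=1$, and $f'$ positive and log-concave.
Then $x'(t)=-\alpha f(x(t-1))$ has exactly one SOPS, up to time translation, for every $\alpha>\pp$.
\end{conjecture}

Step 3 in the proof of Proposition~\ref{prop:hopf} shows that log-concavity contributes with a favorable sign at small amplitude.
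We have no corresponding argument at intermediate amplitudes, where our proof rests on the computations for Wright's equation.

\end{document}
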